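# Optimal randomness for universal observable learning with quantum neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized quantum neural network (QNN) places a random layer of single-qubit gates between two deterministic circuits. Majorization shows that enough randomness lets a single-qubit readout represent any observable, but it does not say how much is enough. We determine the exact trade-off between the ensemble size $N$ and the gain applied to the readout, which sets the shot noise. For $n\ge3$ qubits, four ensemble elements are necessary and sufficient, and random phase flips on two fixed qubits serve for every target. For every $N\ge4$, the optimal worst-case gain, in units of the norm of the traceless part of the target, is
$$\max\Big\{1,\ \frac{N}{N-2}\,\frac{2^n-2}{2^n+2}\Big\}.$$
A fixed, uniformly weighted ensemble of single-qubit phase gates attains this value, and $N$ independently trained circuits cannot improve on it. Once the first circuit diagonalizes the target in sorted order, the remaining loss landscape has no spurious local minima.

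***Introduction.—*** Quantum neural networks process an input state with a parametrized circuit and make a prediction from a few measured qubits. A unitary circuit cannot change the spectrum of the measured operator, so without ancillas most observables are out of reach. Wu, Yao, Zhang and Li [1] proposed to remove this obstruction with a layer of single-qubit gates drawn from a trainable ensemble. They showed, using Uhlmann's theorem, that every observable is a mixture of unitary conjugates of a shifted and rescaled single-qubit readout.

Their argument leaves three questions open. It allows an arbitrary mixed-unitary channel, whereas the branches of the network differ only by single-qubit gates. It gives no bound on the ensemble size, although simulations with up to five qubits suggested that three elements might suffice. It also does not say how much the readout must be amplified when the ensemble is small. Later work has studied the training of mixtures of circuits [2], the observables reachable with unrestricted mixtures or channels [3], and the local expressivity of parallel shallow circuits [4].

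The closest rigorous results come from matrix analysis. In dimension $D$, the Schur–Horn theorem combined with complete dephasing realizes any majorization with $D$ terms, which is exponential in the number of qubits (see [5]). Nakamura [6] showed that every Hermitian matrix is a real combination of four projections, and Rabanovich [7] showed that three can fail for $D\ge76$. Choi and Wu [8] counted the projections needed in convex combinations, including those of equal rank, which corresponds to the unit-gain endpoint below. Rabanovich [9] also proved that a Hermitian matrix with integer trace and spectrum in $[1+\frac1{N-3},\,N-1-\frac1{N-3}]$ is a sum of $N$ projections. The projections in Refs. [6–9] are chosen separately, so each would need its own entangling circuit.

In this work we solve the problem inside the architecture of Ref. [1], for every system size and every ensemble size. We find that sharing the entangling circuits costs nothing in the worst case, and that the random layer needs no training. All results are analytical.

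***Architecture.—*** Consider $n\ge2$ qubits and write $D=2^n=2d$. With probability $w_m$, where $m=1,\dots,N$, the network applies $V_m=U_2R_mU_1$. The deterministic layers $U_1,U_2$ are shared, and each $R_m$ is a tensor product of single-qubit gates. The Pauli operator $Z$ of one qubit is then measured, and the outcome $s=\pm1$ is mapped to $\beta_0+\beta_1s$. The mean prediction is the expectation value of
$$M=\beta_0I+\beta_1\sum_{m=1}^Nw_mS_m,\qquad S_m=V_m^\dagger ZV_m. \tag{1}$$
We call $\beta_1$ the *gain* and take $\beta_1\ge0$, since a sign can be absorbed into $U_2$. As in the universality argument of Ref. [1], depth is unrestricted, so $U_1$ and $U_2$ are arbitrary unitaries. The unitary conjugates of $Z$ are exactly the traceless Hermitian unitaries, which we call *balanced reflections*.

Our construction uses one fixed ensemble for each $N$:
$$w_m=\frac1N,\qquad R_m=\bigotimes_{\ell=0}^{n-1}\begin{pmatrix}1&0\\0&\omega^{m2^\ell}\end{pmatrix},\qquad \omega=e^{2\pi i/N}. \tag{2}$$
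Label the basis state with bits $z_\ell$ by $j=1+\sum_\ell2^\ell z_\ell$. Then $R_m|j\rangle=\omega^{m(j-1)}|j\rangle$, and the channel $\Phi(X)=\frac1N\sum_mR_m^\dagger XR_m$ acts as
$$\Phi(X)_{jk}=\begin{cases}X_{jk},&j\equiv k \pmod N,\\ 0,&\text{otherwise.}\end{cases} \tag{3}$$
We refer to the residue classes modulo $N$ as *blocks*. For $N=4$, the same channel results from independent random phase flips on qubits $0$ and $1$, that is, from the ensemble $\{I,Z_0,Z_1,Z_0Z_1\}$.

***Observable learning.—*** The network predicts an observable $O$ on all input states precisely when $M=O$. Taking the trace fixes $\beta_0=\operatorname{Tr}O/D$, and the requirement becomes
$$\beta_1\sum_mw_mS_m=O_0,\qquad O_0=O-\frac{\operatorname{Tr}O}{D}I. \tag{4}$$
The triangle inequality for the operator norm gives $\beta_1\ge\|O_0\|$. Let $\kappa(n,N)$ be the smallest constant such that every $O$ satisfies Eq. (4) for some network with $\beta_1\le\kappa\|O_0\|$. We set $\kappa=\infty$ if there is no such constant.

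**Theorem.** *If $N\ge4$, or if $n=2$ and $N=3$, then*
$$\kappa(n,N)=\max\Big\{1,\ \frac{N}{N-2}\,\frac{D-2}{D+2}\Big\}, \tag{5}$$
*and the ensemble (2) represents every $O$ exactly at every gain $\beta_1\ge\kappa(n,N)\|O_0\|$. In all other cases, some observable cannot be represented at any gain. The lower bounds remain valid when the $V_m$ are arbitrary unrelated unitaries with arbitrary weights.*

We prove achievability here and the lower bounds in the next section. Let $c\le1$ be the reciprocal of the right-hand side of Eq. (5). Note that $c<1$ exactly when $N\le d$. For $\beta_1>0$ with $\beta_1\ge\|O_0\|/c$, choose $U_1$ so that
$$U_1O_0U_1^\dagger=\beta_1\Lambda,\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_D),\qquad c\ge\lambda_1\ge\dots\ge\lambda_D\ge-c. \tag{6}$$
It remains to find a balanced reflection $S=U_2^\dagger ZU_2$ at which
$$F(S)=\operatorname{Tr}G^2,\qquad G=\Phi(S)-\Lambda, \tag{7}$$
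vanishes. Balanced reflections form a compact manifold, so $F$ has a minimum. We show that $F=0$ at *every* critical point with positive semidefinite Hessian. Suppose, for a contradiction, that $S$ is such a point and $G\ne0$.

**Step 1. The residual can be made diagonal.** For anti-Hermitian $A$, the derivative of $F(e^{\epsilon A}Se^{-\epsilon A})$ at $\epsilon=0$ is $2\operatorname{Tr}(A[S,G])$. Hence $[S,G]=0$. Since $G$ is block diagonal, applying $\Phi$ gives $[\Phi(S),G]=0$, and therefore $[\Lambda,G]=0$.

Conjugating $S$ by a block-diagonal unitary that commutes with $\Lambda$ is a symmetry of $F$. We may thus assume $G=\operatorname{diag}(\gamma_1,\dots,\gamma_D)$, with $\gamma_j$ nonincreasing in $j$ among indices that share a block and a value of $\lambda_j$. Define
$$J=\{j:\gamma_j<0\},\qquad K=\{k:\gamma_k\ge0\}.$$
Since $\operatorname{Tr}G=0$, the matrix $G$ has both negative and positive entries.

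Because $S$ commutes with $G$, it splits as $S_J\oplus S_K$. Let $\mathcal A$ be the $-1$ eigenspace of $S_J$ and $\mathcal B$ the $+1$ eigenspace of $S_K$. Put $a=\dim\mathcal A$, $b=\dim\mathcal B$ and $e=\operatorname{Tr}S_J=-\operatorname{Tr}S_K$. Then
$$|J|=e+2a,\qquad |K|=e+2b,\qquad d=e+a+b. \tag{8}$$
Summing $S_{jj}=\lambda_j+\gamma_j$ over $J$ gives
$$\sum_{j\in J}\lambda_j>e. \tag{9}$$
The remaining steps contradict this inequality.

**Step 2. Ranks constrain the sizes of $J$ and $K$.** The matrix $I-S_J$ has rank $a$. Its principal submatrix within any one block is diagonal, with entries $1-\lambda_j-\gamma_j>0$. Each block therefore contains at most $a$ elements of $J$, so $a\ge1$ and $|J|\le Na$.

Some $k\in K$ has $\gamma_k>0$ and hence $S_{kk}>-1$, so $b\ge1$. If $N\le d$, then $c<1$ and $1+\lambda_k+\gamma_k>0$ for all $k\in K$. The same rank argument applied to $I+S_K$ then gives $|K|\le Nb$. If instead $N\ge d+1$, we use $e\le d-2$, which follows from Eq. (8). In both cases
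$$e\le(L-2)\min\{a,b\},\qquad L=\min\{N,d+1\}. \tag{10}$$

**Step 3. The Hessian constrains $\mathcal A$ and $\mathcal B$.** Call $(j,k)\in J\times K$ an *inversion* if $j$ and $k$ lie in the same block and $k<j$. Regard a linear map $B:\mathcal B\to\mathcal A$ as a $D\times D$ matrix by extending it by zero on $\mathcal B^\perp$. We claim that
$$B_{jk}=0\ \text{ for every inversion }(j,k)\quad\Longrightarrow\quad B=0. \tag{11}$$

Suppose that $B\ne0$ vanishes on all inversions, and let $A=B-B^\dagger$. From $SB=-B$ and $BS=B$ we obtain
$$e^{\epsilon A}Se^{-\epsilon A}=S+2\epsilon(B+B^\dagger)+2\epsilon^2(BB^\dagger-B^\dagger B)+O(\epsilon^3).$$
A nonzero entry $\Phi(B)_{jk}$ has $j\in J$ and $k\in K$ in the same block, with $j<k$. Thus $\lambda_j\ge\lambda_k$. Equality is excluded by the ordering in Step 1, because $\gamma_j<\gamma_k$. For these pairs set
$$C_{jk}=\frac{2B_{jk}}{\lambda_k-\lambda_j},\qquad C_{kj}=-\overline{C_{jk}},$$
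and let all other entries of $C$ vanish. Then $C$ is anti-Hermitian and block diagonal, and $[C,\Lambda]=2\Phi(B+B^\dagger)$.

Consider the curve $S(\epsilon)=e^{-\epsilon C}e^{\epsilon A}Se^{-\epsilon A}e^{\epsilon C}$. Up to unitary conjugation, its residual is
$$\Phi(e^{\epsilon A}Se^{-\epsilon A})-e^{\epsilon C}\Lambda e^{-\epsilon C}=G+\epsilon^2Y+O(\epsilon^3),$$
where $Y=2\Phi(BB^\dagger-B^\dagger B)-\frac12[C,[C,\Lambda]]$. Hence $F(S(\epsilon))=F(S)+2\epsilon^2\operatorname{Tr}(GY)+O(\epsilon^3)$. Using $\frac12[C,[C,\Lambda]]_{jj}=\sum_k|C_{jk}|^2(\lambda_k-\lambda_j)$, we find
$$\operatorname{Tr}(GY)=-\sum_{j\in J,\,k\in K}(\gamma_k-\gamma_j)\Big[2|B_{jk}|^2+(\lambda_j-\lambda_k)|C_{jk}|^2\Big]<0.$$
This contradicts the positive semidefinite Hessian and proves Eq. (11).

**Step 4. The set $J$ cannot be concentrated on small indices.** Let $\iota$ be the number of inversions. The maps $B$ form a complex space of dimension $ab$, so Eq. (11) gives
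$$\iota\ge ab. \tag{12}$$
Within each block, replace the elements of $J$ by the same number of smallest indices of that block. This lowers $\sum_{j\in J}j$ by exactly $N\iota$, and the result is still a set of $|J|$ distinct positive integers. (This is the abacus argument from the theory of partitions [10].) Consequently
$$N\iota\le\sum_{j\in J}j-\frac{|J|(|J|+1)}2=\#\{(j,k)\in J\times K:k<j\}.$$
The number of remaining pairs therefore satisfies
$$Q:=\#\{(j,k)\in J\times K:j<k\}\le|J||K|-Lab. \tag{13}$$

We also have
$$\#\{j\in J:j>d\}\ge a. \tag{14}$$
To see this, suppose that this number is $h<a$. By Eq. (8), $K$ then has $b-a+h<b$ elements $k\le d$. There are thus nonzero vectors $\xi\in\mathcal A$ vanishing on indices above $d$, and $\zeta\in\mathcal B$ vanishing on indices up to $d$. The matrix $B=\xi\zeta^\dagger$ vanishes on all inversions, contrary to Eq. (11).

**Step 5. The constraints are incompatible.** For $n\ge3$ we have $4\le L\le d+1$ and $c=\frac{(L-2)(d+1)}{L(d-1)}$. The counting lemma proved in the Supplementary Material shows that Eqs. (8), (10), (13) and (14) imply $\sum_{j\in J}\lambda_j\le e$. This contradicts Eq. (9).

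For $n=2$ and $N\ge4$, no two indices share a block, so Eq. (12) fails. For $n=2$ and $N=3$, the only possible inversion is $(4,1)$. Equation (12) then forces $a=b=1$, $e=0$, and $J=\{2,4\}$ or $\{3,4\}$. Hence $\sum_{j\in J}\lambda_j\le\lambda_2+\lambda_4\le\frac12\operatorname{Tr}\Lambda=0$, again contradicting Eq. (9). Thus $G=0$ in every case. ∎

The result can be compared directly with Ref. [9]. Since $c\ge1-2/N$, for $N\geq4$ every $n$-qubit Hermitian matrix with trace $Nd$ and spectrum in $[1,N-1]$ is a sum of $N$ projections of rank $d$, namely the $(I+S_m)/2$. At this trace the interval is wider than that of Ref. [9], which for $N=4$ is a single point.

***Optimality.—*** We now let $S_1,\dots,S_N$ be arbitrary balanced reflections with arbitrary weights.

To bound the gain, take $O_0$ with eigenvalue $1$ of multiplicity $d-1$ and eigenvalue $-\frac{d-1}{d+1}$ of multiplicity $d+1$. It is traceless and has norm one. Some weight, say $w_1$, is at least $1/N$. The $d$-dimensional $+1$ eigenspace of $S_1$ shares a unit vector with the negative eigenspace of $O_0$. Evaluating Eq. (4) on this vector gives
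$$-\frac{d-1}{d+1}\ \ge\ \beta_1\big[w_1-(1-w_1)\big]\ \ge\ -\beta_1\Big(1-\frac2N\Big). \tag{15}$$
This is impossible for $N\le2$. For $N\ge3$, together with $\beta_1\ge\|O_0\|$, it gives the lower bound in Eq. (5).

It remains to exclude $N=3$ for $n\ge3$. Let $\Pi=|000\rangle\langle000|\otimes I$, a projector of rank $r=D/8$. We show that every network with three branches obeys
$$\delta:=\|M-\Pi\|\ge\frac1{16}, \tag{16}$$
whatever its depth and gain. As in Ref. [7], the idea is to exploit the spectral symmetry of a combination of two terms.

Put $t_m=\beta_1w_m\ge0$ and $H=t_1S_1+t_2S_2$. A word of odd length at least three in $S_1,S_2$ has two equal cyclically adjacent letters, which cancel under the trace. By induction every odd word is traceless, so all odd moments of $H$ vanish. Its eigenvalues $h_1\ge\dots\ge h_D$ are therefore symmetric about zero, and $h_{r+1}+h_{D-r}=0$.

Now $H\le\Pi-t_3S_3+(\delta-\beta_0)I$. The space $\ker\Pi$ has dimension $D-r$. Its intersection with the $+1$ eigenspace of $S_3$ has dimension at least $d-r\ge r+1$. The min–max principle on these two spaces gives
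$$h_{r+1}\le t_3+\delta-\beta_0,\qquad h_{D-r}\le-t_3+\delta-\beta_0.$$
Adding them yields $\beta_0\le\delta$, while the trace of $M-\Pi$ gives $\beta_0\ge\frac18-\delta$. This proves Eq. (16) and completes the proof of the theorem. ∎

The accuracy reported in Ref. [1] for three branches and randomly drawn spectra therefore does not extend to all observables, even on three qubits.

***Sampling cost and training.—*** Suppose that a fresh branch is drawn for each shot. The output $\beta_0\pm\beta_1$ is then an unbiased estimate of $\langle O\rangle$ with variance $\beta_1^2-\langle O_0\rangle^2$. Since $O_0$ is traceless, the maximum of this variance over input states is $\beta_1^2$. The worst-case variance overhead relative to an unlimited ensemble is thus exactly $\kappa(n,N)^2$. Equation (5) has three immediate consequences:

- At every system size, dephasing two qubits ($N=4$) has overhead below $4$, and dephasing four qubits ($N=16$) has overhead below $64/49$.
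- A gain of $(1+\varepsilon)\|O_0\|$ suffices for all targets and all $n$ if and only if $N\ge\max\{4,\,2+2/\varepsilon\}$.
- The minimal gain $\|O_0\|$ suffices for all $n$-qubit targets if and only if $N\ge2^{n-1}+1$.

Approaching the majorization limit therefore takes a bounded ensemble, whereas reaching it takes an exponentially large one.

The proof also describes the loss landscape. Take $n$ and $N$ as in Eq. (5). Fix the ensemble (2), $\beta_0=\operatorname{Tr}O/D$, a positive gain $\beta_1\ge\kappa\|O_0\|$, and $U_1$ as in Eq. (6). The mean square error over Haar-random inputs is
$$\mathcal L(U_2)=\int d\psi\,\langle\psi|(M-O)|\psi\rangle^2=\frac{\beta_1^2\,F(U_2^\dagger ZU_2)}{D(D+1)}.$$
The map $U_2\mapsto U_2^\dagger ZU_2$ is a submersion onto the balanced reflections. Steps 1–5 therefore show that every critical point of $\mathcal L$ on the unitary group either has zero loss or has a direction of strictly negative curvature.

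Studying a squared residual of this kind follows Kirwan's approach to moment maps [11]. Needham and Shonkwiler [12] proved a related absence of spurious minima for fusion frames, assuming that a tight frame exists. The possible diagonal blocks of a matrix with given spectrum can also be described through Klyachko's inequalities [13,14], and Eq. (12) is the analogue of the dimension condition in that theory. The new ingredients here are the cyclic assignment of sorted eigenvalues to blocks and the counting lemma, which together give the exact threshold (5).

***Outlook.—*** We have determined how much randomness a QNN with single-qubit linear readout needs in order to represent all observables, and the optimal gain at each ensemble size. Two random bits suffice for any number of qubits. Trainable weights, trainable random gates and independent entangling circuits give no worst-case improvement.

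These statements concern deterministic layers of unrestricted depth. Generic targets require exponentially many gates by parameter counting, and at limited depth a larger or trainable ensemble may still help. The landscape result assumes that $U_1$ is already set, and does not cover joint training of both layers. It would be interesting to find the analogue of Eq. (5) for several measured qubits and for nonlinear targets such as Rényi entropies.

---

# Supplementary Material

## Statement of the counting lemma

**Lemma.** *Let $D=2d$, let $L$ be an integer with $4\le L\le d+1$, and put $c=\frac{(L-2)(d+1)}{L(d-1)}\le1$. Let $J,K$ partition $\{1,\dots,D\}$, with $|J|=e+2a$ and $|K|=e+2b$ for integers $e$ and $a,b\ge1$. Let $Q=\#\{(j,k)\in J\times K:j<k\}$, and assume that*

*(i) $e\le(L-2)\min\{a,b\}$;*

*(ii) $Q\le|J||K|-Lab$;*

*(iii) $\#\{j\in J:j>d\}\ge a$.*

*Then $\sum_{j\in J}\lambda_j\le e$ whenever $c\ge\lambda_1\ge\dots\ge\lambda_D\ge-c$ and $\sum_{j=1}^D\lambda_j=0$.*

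## Proof of the counting lemma

### An upper bound on $Q$

Put $x=e/(L-2)$. Using $d=e+a+b$, direct expansion gives
$$|J||K|-Lab=e(2d-e)-(L-4)ab=Lx(d-x)-(L-4)(a-x)(b-x). \tag{S1}$$
Since $Q\ge0$ and $2d-e>0$, assumption (ii) and the first equality imply $e\ge0$. By (i), $x\le\min\{a,b\}$, so the second equality gives
$$Q\le Lx(d-x). \tag{S2}$$

### Reduction to three-level spectra

Write $\mu=\lambda/c$ and $T=\sum_{j\in J}\mu_j$. We must show that $cT\le e$.

For $0\le u\le D$, let $s^{(u)}$ be the vector whose first $u$ entries are $1$ and whose other entries are $-1$. With the conventions $\mu_0=1$ and $\mu_{D+1}=-1$,
$$\mu=\sum_{u=0}^D\pi_us^{(u)},\qquad \pi_u=\frac{\mu_u-\mu_{u+1}}2.$$
Here $\pi$ is a probability distribution, and the zero sum of $\mu$ says that $\pi$ has mean $d$. The extreme distributions with mean $d$ are the point mass at $d$ and the two-point distributions on $u<d<v$. Since $T$ is linear in $\pi$, it suffices to treat these.

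For $\mu=s^{(d)}$, assumption (iii) gives $T\le|J|-2a=e$. Hence $cT\le e$, because $e\ge0$ and $0<c\le1$.

In the two-point case, set $w=v-u$ and $z=D-v$. The vector $\mu$ takes the values $1,-\sigma,-1$ on three consecutive intervals of lengths $u,w,z$, where $u=z+\sigma w$. Reversing the order of the indices, negating $\mu$, and exchanging $(J,a)$ with $(K,b)$ preserves $T$, $Q$, (i) and (ii). We will not use (iii) again. We may therefore assume $u\ge z$, so that $0\le\sigma\le1$. Put $y=d-u\ge1$, so that $w+z=d+y$.

### A lower bound on $Q$

Let $p_1,p_2,p_3$ count the elements of $J$ in the three intervals, and let $q_1,q_2,q_3$ count those of $K$. Then
$$T=p_1-\sigma p_2-p_3,\qquad Q\ge p_1(q_2+q_3)+p_2q_3. \tag{S3}$$
Substituting $p_1=z+\sigma w-q_1$, $w=p_2+q_2$ and $z=p_3+q_3$ gives the identity
$$p_1(q_2+q_3)+p_2q_3-(w+z)T=q_1(p_2+p_3)+(1-\sigma)q_2p_3+\sigma p_2q_3.$$
The right-hand side is nonnegative. Together with Eq. (S2), this yields
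$$T\le\frac{Q}{d+y}\le\frac{Lx(d-x)}{d+y}. \tag{S4}$$

### Excluding a violation

Suppose that $cT>e$. Then $T>e$, and also
$$T>\frac ec=Lx\,\frac{d-1}{d+1}.$$
Comparison with Eq. (S4) shows that $x>0$ and
$$(d-x)(d+1)>(d-1)(d+y). \tag{S5}$$
Since $y\ge1$, this forces $x<1$. As $e$ is an integer,
$$1\le e\le L-3. \tag{S6}$$

*Case $y\ge2$.* Equation (S5) gives $x(d+1)<2$. Since $d+1\ge L$, we obtain $eL<2(L-2)$, so $e=1$ and $L\ge5$. Now $ab\ge a+b-1=d-2$, and (ii) with Eq. (S1) gives $Q\le2d-1-ab\le d+1$. By Eq. (S4),
$$T\le\frac{d+1}{d+2}<1=e,$$
a contradiction.

*Case $y=1$.* Here $u=d-1$ and $\sigma=1-2/w$, so
$$T=2p_1-|J|+\frac{2p_2}{w}\le2p_1-e-2a+2.$$
Since $T>e$ and $p_1$ is an integer, $p_1\ge e+a$. It follows that
$$q_2+q_3=|K|-(d-1-p_1)\ge e+b+1.$$
Equations (S3) and (S1), with assumption (ii), now give
$$(e+a)(e+b+1)\le Q\le e^2+2e(a+b)-(L-4)ab.$$
This rearranges to
$$(L-3)ab+a\le e(a+b-1).$$
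By Eq. (S6) and $a+b-1\le ab$, the right-hand side is at most $(L-3)ab$. This contradicts $a\ge1$.

Both cases are impossible, so $cT\le e$. ∎
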